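\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\Zh}{\widehat{\ZZ}}
\newcommand{\Th}{\widehat{T}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\text{\rm f-cov}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
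\newtheorem*{cors}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finite Descent for Mordell and Thue Equations]{The Integral Hasse
Principle with Finite Descent for Mordell and Cubic Thue Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{HeV}, Helm and Voloch showed that finite descent decides whether a
twisted modular curve over $\QQ$ has an $S$-integral point, once $S$ contains
the bad primes. We show that descent also controls the bad primes. We deduce
that finite descent is the only obstruction to the existence of integer
solutions of $y^2=x^3+k$, for every $k\ne0$, and of every cubic index form
equation. At a prime of potentially multiplicative or supercuspidal reduction
we prove more: descent cuts out exactly the integer solutions among the
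$p$-adic ones.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cX$ be an affine model over $\ZZ$ of a hyperbolic curve $X/\QQ$. For a
finite set of primes $S$, possibly empty, write
\[
\cX(\Ad_S)=X(\RR)\times\prod_{p\in S}X(\QQ_p)\times\prod_{p\notin S}\cX(\ZZ_p).
\]
The points which survive descent along all torsors under finite \'etale group
schemes form the \emph{finite descent set}, and we have
\[
\cX(\Ad_S)\supseteq\cX(\Ad_S)^{\fc}\supseteq\cX(\ZZ_S).
\]
One expects the middle set to be empty whenever the last one is. In other
words, every failure of the integral Hasse principle should be explained by a
finite \'etale cover.

In this paper we prove this for two classical families. The \emph{Mordell
curves} are given by
\[
y^2=x^3+k,\qquad k\in\ZZ\setminus\{0\}.
\]
The \emph{cubic index form curves} are the Thue curves
\[
I(x,y)=m,\qquad m\in\ZZ\setminus\{0\},
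\]
where $I$ is the index form of the maximal order of an \'etale cubic
$\QQ$-algebra. Every integral binary cubic form of squarefree discriminant is
such a form.

\begin{theorema}[Theorem~\ref{thm:hasse}]\label{thm:A}
Let $\cX$ be a Mordell curve or a cubic index form curve, and let $S$ be any
finite set of primes. If $\cX(\Ad_S)^{\fc}$ is non-empty, then so is
$\cX(\ZZ_S)$.
\end{theorema}

The case of most interest is $S=\emptyset$. Taking $m=1$, we see for instance
that the ring of integers of a cubic field is monogenic unless finite descent
prevents it.

Our second result identifies local components of points of the descent set. We
call an elliptic curve over $\QQ_p$ \emph{rigid} if the Galois action on its
$\ell$-adic Tate module is non-abelian for some $\ell\ne p$. This means that its
reduction is potentially multiplicative or of supercuspidal type. By a
\emph{twisted modular curve} we mean a curve over $\QQ$ with a family of
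elliptic curves which, over $\Qbar$, is the universal family for a congruence
subgroup (Definition~\ref{def:modular}). Both families above are of this kind.

\begin{theorema}[Theorem~\ref{thm:rational}]\label{thm:B}
Let $(X,\cE)$ be a twisted modular curve over $\QQ$, and let $(P_v)_v$ be an
adelic point of $X$ which survives finite descent. If the fibre of $\cE$ at
$P_p$ is rigid, then $P_p\in X(\QQ)$.
\end{theorema}

Rigidity can often be read off from the equation, and we obtain the following.

\begin{cors}[Corollary~\ref{cor:explicit}]
The image of $\cX(\Ad_\emptyset)^{\fc}$ in $\cX(\ZZ_p)$ is equal to $\cX(\ZZ)$
in each of the following cases:
\begin{itemize}
\item $\cX$ is the Mordell curve $y^2=x^3+k$, $p\ge5$, and $v_p(k)$ is prime
to~$6$;
\item $\cX$ is a cubic index form curve of discriminant $D$,
$p\equiv3\bmod4$, and $v_p(D)$ is odd.
\end{itemize}
\end{cors}

A prime as in the first case exists for all but $O(\sqrt B)$ of the integers
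$|k|\le B$. A prime as in the second exists unless $|D|$ is a sum of two
squares. For example, $y^2=x^3+17$ has rank $2$ and sixteen integer points, and
these are the only $17$-adic components of points of its descent set.

The background to these results is Stoll's conjecture that finite descent cuts
out the rational points of a projective curve \cite{Sto}, together with its
analogue for integral points. Harari and Voloch \cite{HaV} showed that on a
punctured elliptic curve the Brauer--Manin obstruction need not cut out the
integral points. For affine curves, the closest earlier results are the
following.
\begin{itemize}
\item Stix \cite{Sti} proved that finite descent cuts out $X(\QQ)$ when $X$
has a non-constant invertible function defined over $\QQ$. A Mordell curve has
no such function, and neither does an irreducible Thue curve.
\item Helm and Voloch \cite{HeV} proved the analogue of Theorem~\ref{thm:A}
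for twists of the modular curves $Y(N)$, with the primes dividing the level or
ramified in the twist inverted. Baldi and Grossi \cite{BG} studied the same
question for Hilbert modular varieties.
\item Betts, Kumpitsch and L\"udtke \cite{BKL} determined the locally
geometric sections of the thrice-punctured line over $\ZZ[1/2]$.
\end{itemize}
For projective curves, Betts and Stix \cite{BS} proved that the descent set has
finite image in $X(\QQ_p)$. The corollary determines the corresponding image
for our curves.

\begin{rem*}
We fall short of the full conjecture, which predicts that every point of
$\cX(\Ad_S)^{\fc}$ agrees with a single $S$-integral point at \emph{all} finite
places. We prove the existence statement, and the agreement at a rigid prime.
Section~\ref{sec:remaining} explains where the method stops.
\end{rem*}

Here is an outline of the argument. A point of the descent set gives an
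elliptic curve $E_v$ over each completion of $\QQ$, and a global Galois
representation restricting to all of their Tate modules. Helm and Voloch
observed that Serre's modularity conjecture then produces an elliptic curve
$E/\QQ$ with this Tate module. What remains is to compare $E$ with $E_p$ at the
bad primes, and this is our contribution. The $\ell$-adic Tate modules with
$\ell\neq p$ are not enough: in tame additive reduction they do not even
determine the valuation of the discriminant modulo $12$. We therefore use the
$p$-adic Tate module as well, through Tate's theorem on $p$-divisible groups.
The full Tate module determines $v_p(\Delta)$ modulo $12$ and a truncation of
$v_p(j)$, which are the invariants that govern integrality in our two families.
At a rigid prime it determines the curve.

\section{The Two Families and Their Integral Points}

We begin with some elementary facts. We normalise $v_p$ on $\Qbar_p$ by
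$v_p(p)=1$. For an elliptic curve $E$ with invariant differential $\omega$, we
write $\Delta(E,\omega)$ for the discriminant of the Weierstrass equation in
which $\omega=dX/2Y$.

To a point $(x,y)$ of a Mordell curve we attach the elliptic curve
\[
Y^2=X^3-27xX-54y,\qquad \Delta=-2^63^9k,\qquad j=-1728x^3/k.
\]

Now let $M$ be an \'etale cubic $\QQ$-algebra, with maximal order $\cO$ and
discriminant $D$. The index form is the cubic form on $\cO/\ZZ\cong\ZZ^2$ given
by $I(\theta)=1\wedge\theta\wedge\theta^2\in\bigwedge^3\cO\cong\ZZ$; see
\cite{DF}. Given a point $\theta$ of the curve $I=m$, let $f_\theta$ be the
characteristic polynomial of its representative of trace zero, with roots
$e_1,e_2,e_3$. We attach to $\theta$ the elliptic curve
\[
Y^2=f_\theta(X),\qquad \Delta=16Dm^2,\qquad j=256H^3/(Dm^2),
\]
where $H=\frac12\sum_{i<i'}(e_i-e_{i'})^2$.

In both cases we obtain an elliptic scheme $\cE\to X$ with constant
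discriminant, which we denote by $\Delta_0$. We put $\kappa=1728/k$ in the
first case and $\kappa=256/(Dm^2)$ in the second. Then
\begin{equation}\label{eq:kappa}
v_p(\kappa)\le 3v_p(24)\qquad\text{for all }p.
\end{equation}

\begin{prop}\label{prop:integral}
A point $P\in X(\QQ_p)$ lies in $\cX(\ZZ_p)$ if and only if
$v_p(j(\cE_P))\ge v_p(\kappa)$.
\end{prop}

\begin{proof}
For a Mordell curve the inequality says that $x\in\ZZ_p$, and this implies
$y\in\ZZ_p$.

For an index form curve the inequality says that $H\in\ZZ_p$. The differences
$e_1-e_2$, $e_2-e_3$, $e_3-e_1$ are the roots of $T^3-HT\pm m\sqrt D$. So
$H\in\ZZ_p$ if and only if these differences are integral, which is certainly
the case when $\theta$ is integral.

Conversely, suppose that the differences are integral. If $M\otimes\QQ_p$ has a
factor $\QQ_p$, then subtracting the corresponding component from $\theta$
gives an integral representative. Otherwise $M\otimes\QQ_p$ is a field, and its
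ring of integers is $\ZZ_p[\alpha]$ for some $\alpha$, of trace $t$ say. Write
$\theta=a\alpha+b\alpha^2$ modulo $\QQ_p$. Up to a unit,
\[
m=I(\theta)=\prod_{i<i'}\bigl(a+b(\alpha_i+\alpha_{i'})\bigr)
=\mathrm{N}(a+bt-b\alpha).
\]
An element of a local field with integral norm is integral. Hence $b$ and
$a+bt$ lie in $\ZZ_p$, and $\theta$ is integral.
\end{proof}

In characteristic zero a pair $(E,\omega)$ has a unique short Weierstrass
equation. This gives the following moduli interpretations.
\begin{itemize}
\item The Mordell curve classifies pairs $(E,\omega)$ with
$\Delta(E,\omega)=\Delta_0$.
\item The union of the curves $I=m$ and $I=-m$ classifies such pairs together
with an isomorphism $E[2]\setminus\{0\}\cong\Spec M$.
\end{itemize}
In the second case, $\theta\mapsto-\theta$ exchanges the two curves and
preserves~$j$.

\begin{defn}\label{def:modular}
A \emph{twisted modular curve} is a smooth geometrically connected curve
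$X/\QQ$ with an elliptic scheme $\cE\to X$, such that the induced morphism to
the moduli stack $\mathcal M_{1,1}$ is finite \'etale and corresponds over
$\mathbb C$ to a congruence subgroup of $\SL_2(\ZZ)$.
\end{defn}

A Mordell curve is a geometrically connected $\mu_{12}$-torsor over
$\mathcal M_{1,1}$. It therefore corresponds to the commutator subgroup of
$\SL_2(\ZZ)$, which contains $\Gamma(12)$. An index form curve corresponds to
the intersection of this subgroup with $\Gamma(2)$. So both are twisted modular
curves.

\section{Finite Descent and Modularity}

\subsection{The representation attached to an adelic point}\label{sec:rep}
Let $X/\QQ$ be a smooth geometrically connected hyperbolic curve. An adelic
point $(P_v)_v$ \emph{survives finite descent} if, for every torsor $Y\to X$
under a finite \'etale $\QQ$-group $G$, the family of its fibres at the $P_v$
lies in the image of
\[
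H^1(\QQ,G)\to\prod_vH^1(\QQ_v,G).
\]
Write $G_v\subseteq G_\QQ$ for a decomposition group at $v$. By a theorem of
Harari and Stix \cite{HS} (see also \cite[\S2.2]{Sti}), for such a point there
is a section $s$ of $\pi_1(X)\to G_\QQ$ whose restriction to each $G_v$ is
conjugate under $\pi_1(X_{\Qbar})$ to the section defined by $P_v$.

For an elliptic curve $A$ we write $\Th A=\prod_\ell T_\ell A$. Let $\cE\to X$
be an elliptic scheme, let $T$ be the Tate module of its fibre at the geometric
basepoint, and let $r\colon\pi_1(X)\to\Aut(T)$ be the monodromy representation.
We regard $T$ as a $G_\QQ$-module through $\rho=r\circ s$. Writing $E_v$ for
the fibre of $\cE$ at $P_v$, we obtain $G_v$-equivariant isomorphisms
\begin{equation}\label{eq:iota}
\iota_v\colon\Th E_v\xrightarrow{\ \sim\ }T,
\end{equation}
each given by transport along a path in $X_{\Qbar_v}$. Since the point is
adelic, $E_p$ has good reduction for all but finitely many~$p$.

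\subsection{The global elliptic curve}
The next statement and its proof are essentially due to Helm and Voloch
\cite{HeV}. We include the argument because we need an isomorphism of integral
Tate modules at every prime.

We use Serre's conjecture, proved in \cite{KW,Kis}, in the following form. Let
$\ell\ge5$, and let $\bar\rho\colon G_\QQ\to\mathrm{GL}_2(\FF_\ell)$ be
irreducible, finite flat at $\ell$, and of cyclotomic determinant. Then
$\bar\rho$ arises from a newform of weight $2$ and trivial character whose
level is the prime-to-$\ell$ conductor of $\bar\rho$.

\begin{prop}\label{prop:global}
There are an elliptic curve $E/\QQ$ and a $G_\QQ$-equivariant isomorphism
$\psi\colon\Th E\to T$.
\end{prop}

\begin{proof}
Let $N$ be the product of the conductors of the curves $E_p$. For $p\nmid N$,
let $a_p\in\ZZ$ be the trace of Frobenius of $E_p$. By \eqref{eq:iota} and the
Chebotarev density theorem, $\det\rho$ is the cyclotomic character. For
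$\ell\nmid 6N$, the representation $T/\ell$ is finite flat at $\ell$, and its
conductor divides $N$.

Suppose that $T/\ell$ is reducible for such an $\ell$. Then $E_\ell$ is
ordinary, so one of the two characters of $T/\ell$ is unramified at $\ell$, and
its conductor divides $N$. Fix a prime $q\equiv1\bmod N$. Unless $\ell=q$,
evaluation at Frobenius gives $a_q\equiv q+1\bmod\ell$. As $q+1-a_q\ne0$, this
holds for only finitely many $\ell$.

So for all large $\ell$, the representation $T/\ell$ arises from one of the
finitely many newforms of weight $2$, trivial character and level dividing $N$.
One newform $f$ occurs infinitely often. For each $p\nmid N$, the algebraic
integer $a_p(f)-a_p$ is then divisible by infinitely many primes, hence zero.
Thus $f$ corresponds to an elliptic curve $E'/\QQ$.

For every $\ell$, the representation $V_\ell E'$ is irreducible
\cite[Chapter~IV]{Ser68} and has the same character as $T\otimes\QQ_\ell$. So
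the two are isomorphic, and we may view the $\ell$-part of $T$ as a stable
lattice in $V_\ell E'$. For large $\ell$ its reduction is irreducible, and
after scaling it equals $T_\ell E'$. The finitely many remaining lattices
define a curve $E$ isogenous to $E'$ over $\QQ$, with $\Th E\cong T$.
\end{proof}

\section{Local Curves with the Same Tate Module}

Throughout this section, $A$ and $B$ are elliptic curves over $\QQ_p$, and
\[
\chi=(\chi_\ell)_\ell\colon\Th B\to\Th A
\]
is an isomorphism of $G_p$-modules. Let $L/\QQ_p$ be a finite extension. We
use two standard theorems.
\begin{itemize}
\item The Tate module is a fully faithful functor on $p$-divisible groups over
$\cO_L$ \cite[Theorem~4]{Tat}.
\item A homomorphism between the special fibres of two elliptic curves over
$\cO_L$ lifts if and only if the induced homomorphism of $p$-divisible groups
lifts. This is the Serre--Tate theorem \cite[Theorem~1.2.1]{Kat}, combined with
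Grothendieck's existence theorem.
\end{itemize}

\subsection{Rigid curves}
Recall that $A$ is rigid if $G_p$ acts on $T_\ell A$ through a non-abelian
group for some $\ell\ne p$.

\begin{lemma}\label{lem:criteria}
Let $\Delta$ be the discriminant of any equation for $A$. Then $A$ is rigid in
each of the following cases:
\begin{enumerate}
\item[(i)] $v_p(j(A))<0$;
\item[(ii)] $p\equiv3\bmod4$ and $v_p(\Delta)$ is odd;
\item[(iii)] $p\equiv2\bmod3$ and $3\nmid v_p(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), an open subgroup of inertia acts unipotently and non-trivially on
$T_\ell A$, and conjugation by Frobenius raises these matrices to the $p$-th
power.

For the other cases, take $n=4$ or $n=3$ respectively. The field $\QQ_p(A[n])$
contains $\Delta^{1/n}$; see \cite[\S5.3]{Ser72} and \cite{LT}. The extension
$\QQ_p(\Delta^{1/n})$ is totally ramified of degree $n$, whereas $\QQ_p(\mu_n)$
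is the unramified quadratic extension. Hence $\QQ_p(\Delta^{1/n})$ is not
Galois, and $\QQ_p(A[n])$ is not abelian.
\end{proof}

\begin{prop}\label{prop:rigid}
If $A$ is rigid, then $\chi=t\cdot\Th(\phi)$ for some $t\in\Zh^\times$ and some
isomorphism $\phi\colon B\to A$ over $\QQ_p$.
\end{prop}

\begin{proof}
Suppose first that $v_p(j(A))<0$. Here we follow Serre's treatment of Tate
curves \cite[Chapter~IV, A.1]{Ser68}. After twisting both curves by the same
quadratic character, we may assume that $A$ is a Tate curve. The Galois action
on $\Th B$ then shows that $B$ is one too. Each Tate module is an extension of
$\Zh$ by $\Zh(1)$, whose class is the Tate parameter in
\[
H^1(G_p,\Zh(1))=\widehat{\QQ_p^\times}.
\]
There are no non-zero equivariant maps between $\Zh$ and $\Zh(1)$ in either
direction. So $\chi$ induces scalars $t'$ on $\Zh(1)$ and $t$ on $\Zh$, both in
$\Zh^\times$, and $q_B^{t'}=q_A^t$. Taking valuations, the positive rational
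number $v_p(q_A)/v_p(q_B)$ equals $t'/t\in\Zh^\times$, so it is $1$. Hence
$t=t'$ and $q_A=q_B$. Let $\phi$ be the resulting isomorphism. Then
$\chi-t\Th(\phi)$ factors through an equivariant map $\Zh\to\Zh(1)$, and so
vanishes.

Now suppose that $A$ has potentially good reduction. Let $J$ be the kernel of
the action of the inertia group $I_p$ on $T_\ell A$ for $\ell\neq p$. It is
open in $I_p$, independent of $\ell$, and the same for $B$. Choose a Frobenius
element $F\in G_p$, and let $L$ be the field fixed by $J$ and $F$. This is a
finite totally ramified extension of $\QQ_p$. Over it $A$ and $B$ have smooth
models $\mathcal A$ and $\mathcal B$, with special fibres $\bar A$ and $\bar B$
defined over $\FF_p$.

The group $I_p$ acts on $\bar A_{\overline\FF_p}$ and
$\bar B_{\overline\FF_p}$ by automorphisms, and these induce its action on the
$\ell$-adic Tate modules \cite[\S2]{ST}. The element $F$ acts through the
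Frobenius endomorphisms. By rigidity, these operators generate a
non-commutative subalgebra of $\End(\bar A_{\overline\FF_p})\otimes\QQ$. Thus
$\bar A$ is supersingular, and the subalgebra is the whole quaternion algebra.
The same holds for $\bar B$.

Put $W=\Hom(\bar B_{\overline\FF_p},\bar A_{\overline\FF_p})$. Since both
curves are supersingular, we have
\[
W\otimes\ZZ_\ell=\Hom(T_\ell B,T_\ell A)\quad(\ell\ne p),\qquad
W\otimes\ZZ_p=\Hom_{\overline\FF_p}(\bar B[p^\infty],\bar A[p^\infty]).
\]
Let $W_0\subseteq W$ consist of the homomorphisms which intertwine the actions
of $I_p$ and of Frobenius. It is defined by linear equations, so its formation
commutes with tensoring by any $\ZZ_\ell$. In particular
$\chi_\ell\in W_0\otimes\ZZ_\ell$ for $\ell\ne p$, and $W_0\ne0$. The ratio of
two non-zero elements of $W_0$ is central in the quaternion algebra. Hence
$W_0=\ZZ\bar\phi$ for some $\bar\phi$, which is defined over $\FF_p$.

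By Tate's theorem, $\chi_p$ comes from an isomorphism
$\Psi\colon\mathcal B[p^\infty]\to\mathcal A[p^\infty]$ over $\cO_L$. Its
reduction $\bar\Psi$ is defined over $\FF_p$, and so intertwines Frobenius.
Over the Galois closure of $L$, the map $\Psi$ commutes with the semilinear
action of $G_p$, because $\chi_p$ is equivariant. So $\bar\Psi$ also
intertwines $I_p$, and $\bar\Psi\in W_0\otimes\ZZ_p$.

We may therefore write $\chi_\ell=t_\ell\bar\phi$ for $\ell\ne p$, and
$\bar\Psi=t_p\bar\phi$. All of these maps are isomorphisms. Hence
$t=(t_\ell)_\ell$ lies in $\Zh^\times$, and $\bar\phi$ is an isomorphism. Now
$t_p^{-1}\Psi$ lifts $\bar\phi[p^\infty]$, so $\bar\phi$ lifts to an
isomorphism $\phi\colon\mathcal B\to\mathcal A$. Finally,
$\Th(\phi)=t^{-1}\chi$ is $G_p$-equivariant, so $\phi$ is defined
over~$\QQ_p$.
\end{proof}

\subsection{Invariants of arbitrary curves}
Without rigidity, $A$ and $B$ need not be isomorphic. The next result gives
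what is preserved in general.

\begin{prop}\label{prop:invariants}
The valuations of the discriminants of $A$ and $B$ are congruent modulo $12$,
and
\[
\min\{v_p(j(A)),\,3v_p(24)\}=\min\{v_p(j(B)),\,3v_p(24)\}.
\]
\end{prop}

\begin{proof}
If $v_p(j(A))<0$, then $A\cong B$ by Proposition~\ref{prop:rigid}. So we may
assume that both curves have smooth models $\mathcal A$ and $\mathcal B$ over a
finite Galois extension $L/\QQ_p$. As above, $\chi_p$ comes from an isomorphism
$\Psi\colon\mathcal B[p^\infty]\to\mathcal A[p^\infty]$ over $\cO_L$ which
commutes with the semilinear Galois action.

The module $\omega_{\mathcal A}$ of invariant differentials is the cotangent
space of the formal group. Hence $\Psi$ induces a Galois-equivariant
isomorphism $\Psi^*\colon\omega_{\mathcal A}\to\omega_{\mathcal B}$ of free
$\cO_L$-modules of rank one. Let $\omega\neq0$ be an invariant differential on
$A$ defined over $\QQ_p$, and write it as $\lambda$ times a generator of
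$\omega_{\mathcal A}$. Then $\Psi^*\omega$ is defined over $\QQ_p$, and it is
$\lambda$ times a generator of $\omega_{\mathcal B}$. Thus
\[
v_p\bigl(\Delta(A,\omega)\bigr)=-12v_p(\lambda)
=v_p\bigl(\Delta(B,\Psi^*\omega)\bigr),
\]
which proves the first assertion.

For $p\ge5$, both sides of the second assertion are zero. For $p=2,3$ we use
the Hasse invariant of $\mathcal A\otimes\cO_L/p$. Let $h\in[0,1]$ be its
valuation, truncated at $1$. This depends only on the $p$-divisible group, and
so is the same for $\mathcal B$.

Choose a Weierstrass equation for $\mathcal A$ with unit discriminant, so that
$v_p(j)=3v_p(c_4)$. Recall that $c_4=b_2^2-24b_4$ and $b_2=a_1^2+4a_2$. If
$p=2$, the Hasse invariant is $a_1$, and $c_4\equiv a_1^4\bmod8$. If $p=3$, it
is $b_2$, and $c_4\equiv b_2^2\bmod3$. We obtain, respectively,
\[
\min\{v_2(j),9\}=\min\{12h,9\},\qquad\min\{v_3(j),3\}=\min\{6h,3\}.
\]
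The same formulas hold for $\mathcal B$, and the result follows.
\end{proof}

\section{Global Solutions}

\subsection{The Hasse principle}

\begin{thm}[= Theorem~\ref{thm:A}]\label{thm:hasse}
Let $\cX$ be a Mordell curve or a cubic index form curve. Let
$(P_v)_v\in\cX(\Ad_S)^{\fc}$, and let $E$ be as in
Proposition~\ref{prop:global}. Then there is a point $P\in X(\QQ)$ with
$j(\cE_P)=j(E)$, and every such point lies in $\cX(\ZZ_S)$.
\end{thm}

\begin{proof}
For every place $v$, the map $\iota_v^{-1}\psi$ is a $G_v$-equivariant
isomorphism $\Th E\to\Th E_v$. The curve $E_v$ has an equation of discriminant
$\Delta_0$. Let $\Delta$ be the discriminant of an equation for $E$ over $\QQ$.
By Proposition~\ref{prop:invariants}, every valuation of $\Delta/\Delta_0$ is
divisible by $12$. Moreover $\Delta/\Delta_0>0$, since the sign of the
discriminant of a real elliptic curve is determined by the action of complex
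conjugation on its $2$-torsion. So $\Delta/\Delta_0$ is a twelfth power, and
$\Delta(E,\omega)=\Delta_0$ for some $\omega$ defined over~$\QQ$.

For a Mordell curve, the pair $(E,\omega)$ is the required rational point. For
an index form curve, we have $\cE[2]\setminus\{0\}\cong X\times\Spec M$. So the
non-zero elements of $T/2$ form the $G_\QQ$-set of $M$, and $\psi$ gives an
isomorphism $E[2]\setminus\{0\}\cong\Spec M$. This defines a rational point
$\theta$ with $I(\theta)=\pm m$, and one of $\pm\theta$ is as required.

Now let $P\in X(\QQ)$ satisfy $j(\cE_P)=j(E)$, and let $p\notin S$. Since $P_p$
is integral, Proposition~\ref{prop:integral} gives
$v_p(j(E_p))\ge v_p(\kappa)$. By \eqref{eq:kappa} and
Proposition~\ref{prop:invariants}, we also have $v_p(j(E))\ge v_p(\kappa)$. A
second application of Proposition~\ref{prop:integral} gives
$P\in\cX(\ZZ_p)$.
\end{proof}

\subsection{The component at a rigid prime}

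\begin{thm}[= Theorem~\ref{thm:B}]\label{thm:rational}
Let $(X,\cE)$ be a twisted modular curve, and let $(P_v)_v$ be an adelic point
which survives finite descent. If $E_p$ is rigid, then $P_p\in X(\QQ)$ and
$j(E_p)=j(E)$.
\end{thm}

\begin{proof}
Let $Z$ be the fibre of $X\to\mathcal M_{1,1}$ over $E$. It is a finite \'etale
$\QQ$-scheme, whose points are pairs $(P,\phi)$ consisting of a point $P$ of
$X$ and an isomorphism $\phi\colon E\to\cE_P$. Put
$\Gamma=r(\pi_1(X_{\Qbar}))$, and consider the map
\[
\gamma\colon Z(\Qbar)\longrightarrow\Gamma\backslash\Isom(\Th E,T)
\]
sending $(P,\phi)$ to $\Th(\phi)$ followed by transport along any path from $P$
to the basepoint.

The group $\Gamma$ is normal in $r(\pi_1(X))$, so $G_\QQ$ acts on the target
through its actions on $\Th E$ and $T$. The map $\gamma$ is equivariant.
Indeed, conjugating a path by $g\in G_\QQ$ requires a lift of $g$ to
$\pi_1(X)$. Modulo $\Gamma$ the result does not depend on the lift, so we may
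use $s(g)$.

The map $\gamma$ is also injective. Its source is the set of cosets of
$\pi_1(X_{\Qbar})$ in $\pi_1(\mathcal M_{1,1,\Qbar})$. By the congruence
hypothesis, $\pi_1(X_{\Qbar})$ is the full preimage of $\Gamma$ under the
monodromy representation of $\pi_1(\mathcal M_{1,1,\Qbar})$. So distinct cosets
have distinct images.

Now apply Proposition~\ref{prop:rigid} to $\iota_p^{-1}\psi$. We obtain
$t\in\Zh^\times$ and an isomorphism $\phi\colon E_{\QQ_p}\to E_p$ such that
\[
\iota_p\circ\Th(\phi)=t^{-1}\psi.
\]
The pair $(P_p,\phi)$ is a point of
$Z(\QQ_p)\subseteq Z(\Qbar_p)=Z(\Qbar)$, and $\gamma$ sends it to the class of
$t^{-1}\psi$. This class is fixed by $G_\QQ$, because $\psi$ is equivariant and
$t$ is a scalar. Hence $(P_p,\phi)\in Z(\QQ)$.
\end{proof}

\subsection{Explicit primes}

\begin{cor}\label{cor:explicit}
Let $\cX$ be a Mordell curve or a cubic index form curve. Suppose that one of
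the following holds:
\begin{enumerate}
\item[(i)] $\cX$ is a Mordell curve, $p\ge5$, and $v_p(k)$ is prime to $6$;
\item[(ii)] $p\equiv3\bmod4$ and $v_p(\Delta_0)$ is odd;
\item[(iii)] $p\equiv2\bmod3$ and $3\nmid v_p(\Delta_0)$.
\end{enumerate}
Then for every $S$, the image of $\cX(\Ad_S)^{\fc}$ in $X(\QQ_p)$ is equal to
$\cX(\ZZ_S)$.
\end{cor}

\begin{proof}
By Theorems~\ref{thm:hasse} and~\ref{thm:rational}, it suffices to show that
the fibre of $\cE$ at every point of $X(\QQ_p)$ is rigid. In cases (ii) and
(iii) this is Lemma~\ref{lem:criteria}.

In case (i), suppose that $v_p(j)\ge0$ at a point $(x,y)$. Then
$3v_p(x)\ge v_p(k)$, and the inequality is strict because $3\nmid v_p(k)$. This
gives $2v_p(y)=v_p(k)$, which is impossible because $v_p(k)$ is odd. So
$v_p(j)<0$, and Lemma~\ref{lem:criteria} applies again.
\end{proof}

\subsection{The remaining primes}\label{sec:remaining}
Proposition~\ref{prop:rigid} fails at a prime of good ordinary reduction.
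Raising the Serre--Tate parameter to a power in $\ZZ_p^\times$ generally
changes the curve, but it preserves the isomorphism class of the Tate module.
At such a prime the isomorphism $\Th E\cong\Th E_p$ therefore does not force
$j(E_p)=j(E)$. Proving that the descent set agrees with $\cX(\ZZ_S)$ at all
finite places would need further information, presumably from non-congruence
covers, and we leave this open.

\end{document}
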